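# When is Poissonization possible? A characterization and exact rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in any statistical model, Poissonization is possible if and only if $\sqrt n$ additional observations carry negligible information. For the Besov balls of Low and Zhou we settle the boundary case and extend their criterion to every dimension. We also find the exact order of the information in $m$ additional observations. For Hölder densities we determine the exact order of the Le Cam distance between the i.i.d. and Poisson experiments. It is $(\log n/n)^{\alpha/(2\alpha+2d)}$, and it is $n^{-\alpha/(2\alpha+d)}$ when the densities are bounded away from zero.

## 1. Introduction

### 1.1 Setting

Let $\{P_f:f\in\mathcal F\}$ be a statistical model. In the experiment $E_n$ one observes $n$ independent draws from $P_f$. In $F_n$ one observes $N$ draws, where $N\sim\mathrm{Poi}(n)$ is independent of the draws.

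Write $\delta(E,G)$ for the deficiency of $E$ relative to $G$, with total variation normalized to lie in $[0,1]$, and $\Delta$ for the Le Cam distance. Le Cam's randomization criterion [7] says that
$$\delta(E,G)=\sup\{U(G)-U(E)\}.\tag{1}$$
The supremum is over decision problems with a finitely supported prior and a gain in $[0,1]$, and $U$ is the optimal expected gain. *Poissonization is possible* if $\Delta(E_n,F_n)\to0$.

Put
$$A(n,m)=\delta(E_n,E_{n+m}),\qquad a_n=A(n,\lceil\sqrt n\,\rceil).$$
Adjoining the same independent observations to two experiments cannot increase their deficiency. With the triangle inequality this gives
$$A(n',m')\le\lceil m'/m\rceil\,A(n,m)\qquad(n'\ge n).\tag{2}$$

Let $\mathcal D_j$ be the set of dyadic cubes of side $2^{-j}$ in $[0,1]^d$. Fix an integer $r\ge1$. Let $\bar f_j$ be the orthogonal projection of $f$ onto the functions that are polynomials of degree $<r$ on each cube of $\mathcal D_j$. For $\alpha>0$ and $1\le p,q\le\infty$, let $B^\alpha_{p,q}(M)$ be the set of probability densities with
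$$\Big(\|\bar f_0\|_p^q+\sum_{j\ge0}\big(2^{j\alpha}\|\bar f_{j+1}-\bar f_j\|_p\big)^q\Big)^{1/q}\le M,$$
with the usual change for $q=\infty$. For $r=d=1$ these are the Besov balls of Low and Zhou [8]. For $r>\alpha$, every classical Besov ball of densities is contained in one of them.

Let $\mathcal C^\alpha(M)$ be the set of densities on $[0,1]^d$ with classical Hölder norm at most $M$. Call a Besov or Hölder ball *large* if some density $f_0$ of norm strictly less than $M$ vanishes on a dyadic cube $Q_0$. This holds for all sufficiently large $M$.

The relations $\lesssim$ and $\asymp$ hold for large $n$, with constants depending only on the class.

### 1.2 Best previous results

* Le Cam [6] showed that negligible information in $O(\sqrt n)$ additional observations suffices for Poissonization. He bounded this information by a Hellinger risk.
* Low and Zhou [8] showed that it suffices to have a uniformly consistent estimator under the loss $L_n(f,g)=\int(g-f)^2/(f+n^{-1/2}g)$. For $d=1$ they proved that Poissonization is possible on $B^\alpha_{p,q}(M)$ if $\alpha p>1/2$, and impossible if $\alpha p<1/2$ and $M>1$. They give no rate and do not treat $\alpha p=1/2$.
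* Ray and Schmidt-Hieber [9, Theorem 1] considered Hölder densities in $d=1$ under a flatness condition, which is void for $\alpha\le1$. They proved $\Delta(E_n,F_n)\lesssim n^{-\alpha/(2\alpha+2)}\log n$, improving to $n^{-\alpha/(2\alpha+1)}\log n$ for densities bounded below. They describe the logarithm as an artifact of the proof and give no lower bound for this distance.
* Axelrod, Garg, Han, Sharan and Valiant [1] study $A(n,m)$ under the name *sample amplification* and bound it by a $\chi^2$ risk. For Lipschitz densities on $[0,1]$, they show that the largest $m$ with small $A(n,m)$ is of order $n^{5/6}$ under a positive lower bound, and is $O(n^{3/4})$ without one.

### 1.3 New results

**Theorem 1 (arbitrary models).** There is a universal constant $C$ such that, for every model and every $n\ge1$,
$$\Delta(E_n,F_n)\le3a_{\lceil n/2\rceil}+e^{-n/8},\tag{3}$$
$$a_n^2\le C\,\delta(F_n,E_n),\qquad \max(a_{2n},a_{2n+1})^2\le C\big(\delta(E_n,F_n)+n^{-1}\big).\tag{4}$$
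Hence the four conditions $\Delta(E_n,F_n)\to0$, $\delta(E_n,F_n)\to0$, $\delta(F_n,E_n)\to0$ and $a_n\to0$ are equivalent.

Inequality (3) is Le Cam's argument; the converse (4) is new. Theorem 3 shows that (3) has the right order. Section 4 shows that the square in the first inequality of (4) cannot be replaced by a smaller power.

**Theorem 2 (Besov balls).** Let $\mathcal F=B^\alpha_{p,q}(M)$ with $d,r\ge1$, $1\le p<\infty$, $1\le q\le\infty$ and $M>1$.

(a) Poissonization is possible if and only if $\alpha p>d/2$. If $\alpha p\le d/2$, both deficiencies stay bounded away from zero.

(b) Suppose $s=\alpha-\frac d{2p}>0$, and put $h_n=n^{-s/(s+d)}$. If the ball is large, then, uniformly in $m\ge1$,
$$A(n,m)\asymp\min\big(1,\;m\sqrt{h_n/n}\big),\tag{5}$$
and $h_n\lesssim\Delta(E_n,F_n)\lesssim\sqrt{h_n}$. The upper bounds hold for every $M$, hence also for classical Besov balls.

**Theorem 3 (exact rates for Hölder balls).** Let $\alpha>0$ and $d\ge1$.

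(a) If $\mathcal F=\mathcal C^\alpha(M)$ is large, then
$$\Delta(E_n,F_n)\asymp\Big(\frac{\log n}{n}\Big)^{\alpha/(2\alpha+2d)}.$$

(b) If $\mathcal F=\{f\in\mathcal C^\alpha(M):f\ge c_*\}$ with $M>1$ and $0<c_*<1$, then
$$\Delta(E_n,F_n)\asymp n^{-\alpha/(2\alpha+d)}.$$

In both cases (5) holds with $h_n$ equal to the square of the displayed rate.

So the logarithm in [9] can be removed for densities bounded below. Without a lower bound it can be reduced but not removed. For Lipschitz densities on $[0,1]$, the amplification size of [1] has exact order $n^{3/4}(\log n)^{-1/4}$. In Theorem 3(b) the new part is the lower bound; the upper bound also follows from the method of [1].

Theorem 2 has two limits. Its lower bounds are for the dyadic norm defined above. It also gives the exact order of $A(n,m)$ but not that of $\Delta(E_n,F_n)$.

## 2. Proof of Theorem 1

Fix a decision problem and write $U(k)=U(E_k)$. This function is nondecreasing with values in $[0,1]$, and $U(F_n)=\mathbb E\,U(N)$.

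Let $n'=\lceil n/2\rceil$. On $\{N\ge n'\}$, (1) and (2) give
$$|U(N)-U(n)|\le\big(1+|N-n|/\sqrt{n'}\big)a_{n'}.$$
Since $\mathbb E|N-n|\le\sqrt n$ and $\mathbb P(N<n/2)\le e^{-n/8}$, this proves (3).

For the converse, let $m=\lceil\sqrt n\,\rceil$ and let $R\ge1$ be an integer. Let $S_t$ be a random walk from $0$ whose steps are distributed as $\zeta$, where $\zeta=N-n$ or $\zeta=n-N$. Let $T$ be its exit time from $(-Rm,m)$. We claim that
$$\mathbb P(S_T\le-Rm)\le3/R,\qquad \mathbb E\,T\le144R.\tag{6}$$

The Poisson law is log-concave. Hence, for each integer $j\ge0$, the law of $\pm\zeta-j$ given $\pm\zeta\ge j$ is stochastically dominated by the law of $\pm\zeta$ given $\pm\zeta\ge0$. The latter has second moment at most $2n$, because $n$ is a median of $N$. So, given the side of exit, the overshoot has $L^2$ norm at most $2m$.

Write $p_*=\mathbb P(S_T\le-Rm)$. Wald's identities give
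$$0=\mathbb E S_T\le3m-p_*Rm,\qquad n\,\mathbb E T=\mathbb E S_T^2\le9m^2+9p_*R^2m^2\le36Rm^2.$$
As $m^2\le4n$, (6) follows.

Now let $\varepsilon=\delta(F_n,E_n)$. Adjoining $k-n$ observations to both experiments gives
$$U(k)\le\mathbb E\,U(k+N-n)+\varepsilon\qquad(k\ge n).$$
Take $\zeta=n-N$. Then $U(n+m-S_t)+\varepsilon t$ is a submartingale up to time $T$. By (6) and monotonicity,
$$U(n+m)-U(n)\le3/R+144R\varepsilon .$$
Optimizing over $R$ and using (1) gives the first inequality in (4).

Next let $\varepsilon=\delta(E_n,F_n)$. Then $\mathbb E\,U(k+N-n)\le U(k)+\varepsilon$ for $k\ge n$. Take $\zeta=N-n$ and $R\le n/m$. Then $U(2n+S_t)-\varepsilon t$ is a supermartingale up to time $T$, so
$$U(2n+m)-U(2n)\le3/R+144R\varepsilon .$$
The choice $R=\min(\lceil\varepsilon^{-1/2}\rceil,\lfloor n/m\rfloor)$ yields $A(2n,m)\le C(\sqrt\varepsilon+n^{-1/2})$. By (2), both $a_{2n}$ and $a_{2n+1}$ are at most $2A(2n,m)$. ∎

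**Example: the Low–Zhou condition is not necessary.** Let one observation be a batch of $K$ independent draws from an arbitrary unknown density $g$ on $[0,1]$, where $\mathbb P(K\ge t)=t^{-1/2}$ for $t=1,2,\dots$. Let $\Sigma_n$ be the total length of $n$ batches.

In any decision problem, $U(n)=\mathbb E\,U_0(\Sigma_n)$ for a nondecreasing $U_0$ with values in $[0,1]$. So $a_n$ is at most the Kolmogorov distance between $\Sigma_n$ and $\Sigma_{n+\lceil\sqrt n\rceil}$. This tends to zero, because $\Sigma_n/n^2$ converges to a continuous stable law. Thus Poissonization is possible.

Yet there is no uniformly Hellinger-consistent estimator. Restricting one to batches of length one would give a uniformly $L^1$-consistent estimator of an arbitrary density, which is impossible. Since $L_n$ dominates the squared Hellinger distance, the condition of [8] fails.

## 3. Upper bounds

Put $\mathrm{sq}(u)=\operatorname{sgn}(u)|u|^{1/2}$ and $H(u,v)=\|\mathrm{sq}(u)-\mathrm{sq}(v)\|_2$. This metric on $L^1$ extends the Hellinger distance to signed functions, and $H^2(u,v)\le2\|u-v\|_1$. We use the convention $0/0=0$.

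### 3.1 Adding one observation

The first lemma is a truncated form of the shuffling argument of [1].

**Lemma 4.** Let $g$ be a probability density computed from the first $\lfloor n/2\rfloor$ observations. Let $g'$ be a function, possibly depending on $f$, with $0\le g'\le g$ and $g'=0$ where $f=0$. Then
$$A(n,1)\le\sup_f\mathbb E\Big[\int(g-g')+n^{-1/2}\Big(\int\frac{(g'-f)^2}{f}\Big)^{1/2}\Big].$$
In particular,
$$A(n,1)\le\sup_f\mathbb E\Big[\int(g-8f)_++4n^{-1/2}H(g,f)\Big].\tag{7}$$

*Proof.* Insert a draw from $g$ at a uniformly random position among the remaining observations. Given the first half, the resulting $k\ge n/2$ points have density $k^{-1}\sum_ig(y_i)\prod_{l\ne i}f(y_l)$.

Replacing $g$ by $g'$ changes this density by $\kappa=\int(g-g')$ in $L^1$. With $Y_i$ i.i.d. from $f$, the $L^1$ distance of the result from $f^{\otimes k}$ is
$$\mathbb E\Big|\frac1k\sum_i\frac{g'}f(Y_i)-1\Big|\le\kappa+k^{-1/2}\Big(\int\frac{(g'-f)^2}f\Big)^{1/2}.$$
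Total variation is half the $L^1$ distance, so the first bound follows. For (7) take $g'=\min(g,8f)$, for which $(g'-f)^2/f\le16(\sqrt g-\sqrt f)^2$. ∎

We therefore need an estimator that is accurate in Hellinger distance and very rarely exceeds a multiple of $f$.

### 3.2 Estimation on one cube

Let $V\subset L^1(Q)$ be a linear space of dimension $D$. Constants in this subsection depend only on $D$.

**Lemma 5.** Let $P\in V$, $\rho>0$ and $\mathcal B=\{P'\in V:H(P,P')\le\rho\}$.

(i) There is a function $W\ge0$ with $|P'-P|\le W$ for all $P'\in\mathcal B$ and $H(P,P-W)\le C\rho$.

(ii) For $\eta\le\rho$, an $\eta$-separated subset of $\mathcal B$ has at most $(C\rho/\eta)^{2D}$ points.

*Proof.* Let $\psi_u(z)=z^2/(|u|+|z|)$. It is increasing in $|z|$, and $\psi_u(Dz)\le D^2\psi_u(z)$. The quantity $(\mathrm{sq}(u+z)-\mathrm{sq}(u))^2$ is within a factor $2$ of $z^2/(|u|+|u+z|)$. Hence
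$$\tfrac14\psi_u(z)\le\big(\mathrm{sq}(u+z)-\mathrm{sq}(u)\big)^2\le4\psi_u(z).\tag{8}$$

The set $\mathcal B-P$ is a compact neighbourhood of $0$ in $V$. As in Auerbach's lemma, choose $z_1,\dots,z_D$ in it with maximal absolute determinant. By Cramer's rule, every element of $\mathcal B-P$ is $\sum c_iz_i$ with $|c_i|\le1$. Put $W=\sum|z_i|$. Then
$$\int\psi_P(W)\le D^2\sum_i\int\psi_P(z_i)\le4D^3\rho^2,$$
and (i) follows from (8).

Suppose the coefficient vectors of $P',P''\in\mathcal B$ differ by at most $\kappa\le1$ in each coordinate. Since $|P|+W\le2(|P'|+W)$,
$$H^2(P',P'')\le4\int\psi_{P'}(\kappa W)\le8\kappa\int\psi_P(W)\le32D^3\kappa\rho^2 .$$
Partitioning $[-1,1]^D$ into cubes of side $\kappa\asymp\eta^2/\rho^2$ gives (ii). ∎

The next lemma uses the Le Cam–Birgé construction of estimators from tests [4], with a test in the style of Baraud [2]. We give the proof because the elements of $V$ may change sign.

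**Lemma 6.** Observe a Poisson process on $Q$ with intensity $nf$, where $0\le f\in L^1(Q)$. There is an estimator $\hat P$, with values in a countable subset of $V$, such that for all $P\in V$ and $t\ge1$,
$$\mathbb P\big(H^2(\hat P,f)>C_1(\|f-P\|_1+t/n)\big)\le e^{-t}.$$

*Proof.* **Tests.** Let $P,P'\in V$ be at distance $\eta>0$. We construct a rule, symmetric in the pair, that selects $P'$ with probability at most $e^{-cn\eta^2}$ whenever $H(f,P)\le\eta/100$.

If $\mathrm{sq}(P)$ or $\mathrm{sq}(P')$ has a negative part of $L^2$ norm greater than $\eta/100$, select the one with the smaller negative part. Under the hypothesis this is $P$.

Otherwise let $a=\sqrt{P_+}$, $b=\sqrt{P'_+}$ and $\eta'=\|a-b\|_2\ge0.98\eta$. The hypothesis gives $\|\sqrt f-a\|_2\le\eta'/10$. Put
$$u=\frac{a+b}2,\qquad\varphi=\frac{b-a}{a+b},\qquad T=\sum_i\varphi(X_i)-n\int\varphi u^2 .$$
Select $P'$ if $T>0$ and $P$ if $T<0$, breaking ties arbitrarily. We have $|\varphi|\le1$ and
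$$\frac{\mathbb E T}n=\langle b-a,\sqrt f-u\rangle+\int\varphi(\sqrt f-u)^2\le(-0.4+0.36)\eta'^2,\qquad\int\varphi^2f\le(1.1\eta')^2 .$$
For $0\le\lambda\le1$ we have $\log\mathbb E e^{\lambda T}\le\lambda\mathbb E T+\lambda^2n\int\varphi^2f$. A small fixed $\lambda$ gives $\mathbb P(T\ge0)\le e^{-cn\eta^2}$.

**Estimator.** Let $\mathcal N$ be a maximal $n^{-1/2}$-separated subset of $V$. For $P'\in\mathcal N$, let $R(P')$ be the supremum of the distances from $P'$ to the points of $\mathcal N$ that beat it, or $0$ if there are none. Let $\hat P$ be the first point in an enumeration of $\mathcal N$ with $R(\hat P)\le\inf R+n^{-1/2}$.

Choose $P_0\in\mathcal N$ within $n^{-1/2}$ of $P$, and set $\rho=\max(100H(f,P_0),C'\sqrt{t/n})$. By Lemma 5(ii), for $C'$ large,
$$\mathbb P(R(P_0)>\rho)\le\sum_{i\ge0}(C2^{i+1}\rho\sqrt n)^{2D}e^{-c4^in\rho^2}\le e^{-t}.$$
Outside this event, $H(\hat P,P_0)\le\max(R(\hat P),R(P_0))\le\rho+n^{-1/2}$. The triangle inequality and $H^2(f,P)\le2\|f-P\|_1$ finish the proof. ∎

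### 3.3 Combining scales

Suppose that, for every $f\in\mathcal F$ and every $j$, there is a piecewise polynomial $P_j$ of fixed degree on $\mathcal D_j$ with
$$\|e_j\|_p\le M'2^{-j\alpha},\qquad e_j=|f-P_j|.\tag{9}$$
For $B^\alpha_{p,q}(M)$ this follows by summing a geometric series. For $\mathcal C^\alpha(M)$ it holds with $p=\infty$ by Taylor's theorem.

Assume $\alpha p>d/2$. Let $h=h_n$ be as in Theorem 2(b) if $p<\infty$, and let $h=(\log n/n)^{\alpha/(\alpha+d)}$ if $p=\infty$. For $p<\infty$ the definition of $h$ is equivalent to
$$(nh)^{-\alpha/d}=h\,(nh)^{-1/(2p)}.\tag{10}$$

**Proposition 7.** From a Poisson process with intensity $nf$ one can construct a probability density $g$ such that, uniformly in $f\in\mathcal F$,
$$\mathbb E\,H(g,f)\lesssim\sqrt h,\qquad\mathbb E\int(g-8f)_+\lesssim\sqrt{h/n}.$$

*Proof.* **One scale.** Fix a level $j$ and a number $t_j\ge1$. For $Q\in\mathcal D_j$ put $\beta_Q=\int_Qe_j$. Let $H_Q$ be the metric $H$ on $Q$, and let $\hat P_Q$ be the estimator of Lemma 6 for the polynomials on $Q$. The event
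$$G_Q=\{H_Q^2(\hat P_Q,f)\le C_1(\beta_Q+t_j/n)\}$$
has probability at least $1-e^{-t_j}$.

Let $W_Q$ be the function of Lemma 5 with centre $\hat P_Q$ and radius $(\sqrt{2C_1}+\sqrt2)\sqrt{t_j/n}$. Define $\ell_j=(\hat P_Q-W_Q)_+$ on each $Q$. Then $H_Q^2(\ell_j,f)\lesssim H_Q^2(\hat P_Q,f)+t_j/n$. By Lemma 6 and Minkowski's inequality, for each fixed $\kappa\ge1$,
$$\big(\mathbb E\,H^{2\kappa}(\ell_j,f)\big)^{1/\kappa}\le C_\kappa\big(2^{-j\alpha}+t_j2^{jd}/n\big).\tag{11}$$

On $G_Q$ we also have the deterministic bound
$$\int_Q(\ell_j-h-4f)_+\le b_Q:=\int_Q(e_j-h)_++8C_1\beta_Q\mathbf 1\{\beta_Q>t_j/n\}.\tag{12}$$
Indeed, if $\beta_Q\le t_j/n$, then $P_j$ lies in the ball that defines $W_Q$, so $\ell_j\le(P_j)_+\le f+e_j$ on $Q$. If $\beta_Q>t_j/n$, use $\ell_j\le(\hat P_Q)_+$ and the inequality $(u-4v)_+\le4(\sqrt u-\sqrt v)^2$ for $u,v\ge0$.

We now construct a function $\ell\ge0$ and an event $\Omega$ such that, for every fixed $\kappa$,
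$$\mathbb P(\Omega^c)\lesssim\frac1n,\qquad\mathbb E\,H^{2\kappa}(\ell,f)\le C_\kappa h^\kappa,\qquad\mathbb E\,\mathbf 1_\Omega\int(\ell-4f)_+\lesssim\sqrt{h/n}.\tag{13}$$

**The case $p=\infty$.** Take the least $j$ with $M'2^{-j\alpha}\le h$, so that $2^{jd}\asymp nh/\log n$. Then $e_j\le h$ and $\beta_Q\le C\log n/n$, where we may assume $C\ge2$. With $t_j=C\log n$, every $b_Q$ is zero. Put $\ell=(\ell_j-h)_+$ and $\Omega=\bigcap_QG_Q$. Since $H^2(\ell,\ell_j)\le h$, (11) and (12) give (13).

**The case $p<\infty$.** Let $j_0$ be the largest integer with $2^{j_0d}\le nh$, and let $j_1$ be the least integer with $2^{-j_1\alpha}\le h$. By (10), $j_0-j_1\asymp\log n$. Put
$$t_j=(j_0-j+1)^2,\qquad\ell=\Big(\min_{j_1\le j\le j_0}\ell_j-h\Big)_+,\qquad\Omega=\bigcap_{Q\in\mathcal D_{j_1}}G_Q .$$
Then $\mathbb P(\Omega^c)\le ne^{-t_{j_1}}\lesssim1/n$. Also $H^2(\ell,f)\le2h+2\sum_jH^2(\ell_j,f)$, and the right sides of (11) sum to $O(h)$. This gives the first two parts of (13).

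On $\Omega$, each point has a smallest cube $Q$, of level in $[j_1,j_0]$, that contains it and for which $G_Q$ holds. Either $Q$ has level $j_0$, or $G_{Q'}$ fails for some child $Q'$ of $Q$. Hence (12) gives
$$\mathbb E\,\mathbf 1_\Omega\int(\ell-4f)_+\le\sum_{j=j_1}^{j_0}2^de^{-(j_0-j)^2}\sum_{Q\in\mathcal D_j}b_Q .$$
We have $(e_j-h)_+\le h^{1-p}e_j^p$. If $\beta_Q>1/n$, Hölder's inequality gives
$$\beta_Q\le n^{p-1}\beta_Q^p\le(n2^{-jd})^{p-1}\int_Qe_j^p .$$
So, for $j=j_0-i$, (9) and (10) yield
$$\sum_{Q\in\mathcal D_j}b_Q\lesssim2^{i(d(p-1)+\alpha p)}\,h^{1-p}(nh)^{-\alpha p/d}=2^{i(d(p-1)+\alpha p)}\sqrt{h/n}.$$
Summing against $e^{-i^2}$ completes the proof of (13).

**Normalization.** Let $g=\ell/\int\ell$ if $\int\ell\ge1/2$, and $g=1$ otherwise. The second case forces $H(\ell,f)>1/4$. It therefore has probability $O(1/n)$, by (13) with $\kappa$ large. In the first case, $H(g,f)\le2H(\ell,f)$ and $(g-8f)_+\le2(\ell-4f)_+$. Both losses are bounded, and $1/n\le\sqrt{h/n}$. The proposition follows. ∎

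### 3.4 The upper bounds in Theorems 2 and 3

Outside an event of probability $e^{-cn}$, the first $\lfloor n/2\rfloor$ observations supply a Poisson process with intensity $nf/4$. Proposition 7 and (7) then give $A(n,1)\lesssim\sqrt{h_n/n}$ in Theorems 2(b) and 3(a).

For Theorem 3(b), the piecewise polynomial projection estimator at level $j$ has squared $L^2$ risk $O(2^{jd}/n+2^{-2j\alpha})$. Optimize over $j$, and project in $L^2$ onto the closed convex set of densities. The resulting density $g$ satisfies $\mathbb E\int(g-f)^2/f\lesssim h_n$. Lemma 4 with $g'=g$ again gives $A(n,1)\lesssim\sqrt{h_n/n}$.

All the upper bounds now follow from (2) and (3).

## 4. The lower bounds in Theorem 2

We use the occupancy problem of Low and Zhou [8], at a general density level $h$ and with a critical number of holes.

If $\alpha p>d/2$, take $h=h_n$, with $f_0$ and $Q_0$ from the definition of a large ball. If $\alpha p\le d/2$, take $h=1$ and $Q_0=[0,1]^d$; then $f_0$ plays no role. In both cases
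$$h\,(nh)^{\alpha/d-1/(2p)}\le1.\tag{14}$$

Let $j_0$ be the largest integer with $2^{j_0d}\le nh$. Then $Q_0$ contains $K\asymp nh$ cubes of $\mathcal D_{j_0}$. Let $S$ be a uniformly random set of $J=\lfloor\gamma\sqrt K\rfloor$ of these cubes, and put
$$f_S=(1-h)f_0+h\Big(\mathbf 1_{Q_0^c}+\frac K{K-J}\mathbf 1_{Q_0\setminus\bigcup S}\Big).$$
The difference between $f_S$ and $(1-h)f_0+h$ is constant on the cubes of $\mathcal D_{j_0}$. Its Besov norm is therefore at most $C2^{j_0\alpha}h(J/K)^{1/p}$, which is at most $C'\gamma^{1/p}$ by (14). The constant function $1$ has norm $1$. So $f_S\in\mathcal F$ for a small fixed $\gamma>0$ and large $n$.

Let $O_k$ be the number of the $K$ cubes occupied by a sample of size $k$, and let $\mu_k=\mathbb E O_k$. Occupancy indicators are negatively correlated, so $\operatorname{Var}O_k\le K$. Each of these cubes outside $S$ has the same probability $\omega\asymp1/n$. Thus, for $m\le n$,
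$$\mu_{n+m}-\mu_n=(K-J)(1-\omega)^n\big(1-(1-\omega)^m\big)\ge cKm/n .$$

Set $m_0=\lceil Bn/\sqrt K\rceil$ for a large constant $B$. Consider the task of naming $\lfloor\mu_{n+m_0}-4\sqrt K\rfloor$ distinct cubes among the $K$, none of them in $S$. With $n+m_0$ observations, naming occupied cubes succeeds with probability at least $15/16$, by Chebyshev's inequality.

With $n$ observations, outside an event of probability $1/16$, one must name at least $(cB-9)\sqrt K$ empty cubes. Given the data, $S$ is uniform among the $J$-subsets of the empty cubes. The success probability is therefore at most
$$\tfrac1{16}+(1-J/K)^{(cB-9)\sqrt K}\le\tfrac18$$
for $B$ large.

Hence $A(n,m_0)\ge3/4$, with $m_0\asymp\sqrt{n/h}$. By (2), $A(n,m)\gtrsim\min(1,m\sqrt{h/n})$ for all $m\ge1$. In particular $a_n\gtrsim\sqrt h$. By (4), both deficiencies between $E_n$ and $F_n$ are $\gtrsim h$. This completes the proof of Theorem 2. ∎

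**Remark.** Take $\alpha p>d/2$ and restrict the model to $\{f_S\}$. The density is then known outside $Q_0$, and $Q_0$ has known mass $\rho=h|Q_0|$. So $\Delta(E_n,F_n)$ is at most the total variation distance between $\mathrm{Bin}(n,\rho)$ and $\mathrm{Poi}(n\rho)$, which is at most $\rho$ by [3]. Yet $a_n\gtrsim\sqrt h$. Thus the square in the first inequality of (4) is optimal, and the sharp lower bounds of Theorem 3 need a separate argument.

## 5. The lower bounds in Theorem 3

### 5.1 Convex hulls of posteriors

Fix a prior on a finite family of densities $f_\theta$. Write $\Pi_y$ for the posterior given a sample $y$; we consider only samples with positive marginal likelihood. Let $\mathcal K$ be the closed convex hull of the posteriors $\Pi_x$ over all samples $x$ of size $n$.

If $Y$ is the observation in $G=E_{n+m}$ or in $G=F_n$, then
$$\delta(E_n,G)\ge\tfrac12\,\mathbb E\,\mathrm{dist}_{TV}(\Pi_Y,\mathcal K).\tag{15}$$
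To see this, let a Markov kernel produce $\tilde Y$ from $E_n$ with error at most $\varepsilon$. (Kernels suffice, since the experiments are dominated and Polish.) The posterior $\tilde\Pi_y$ given $\tilde Y=y$ lies in $\mathcal K$. The joint laws of $(\theta,Y)$ and $(\theta,\tilde Y)$ differ by at most $\varepsilon$, and so do their second marginals. The triangle inequality gives $\mathbb E\|\Pi_Y-\tilde\Pi_Y\|_{TV}\le2\varepsilon$.

Both constructions below use $k\to\infty$ cells, a parameter $\theta=(\theta_1,\dots,\theta_k)$, and densities $f_\theta=\lambda_\theta/\Lambda_\theta$. For some $h\asymp h_n$ they satisfy
$$\Lambda_\theta=\int\lambda_\theta=\text{const}+\sqrt{\frac h{nk}}\sum_{j=1}^k\xi(\theta_j)\in[1,2],\qquad0\le\xi\le1.\tag{16}$$
The prior is proportional to $\Lambda_\theta^n\mu(\theta)$ for a product weight $\mu$. For every sample $y$, the probability measure
$$\nu_y(\theta)\propto\mu(\theta)\prod_i\lambda_\theta(y_i)$$
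will be a product measure. By the choice of prior, $\Pi_x=\nu_x$ for samples of size $n$. For a sample $y$ of size $n+m$, writing $\nu=\nu_y$,
$$\Pi_y=v\,\nu,\qquad v=\Lambda^{-m}/\nu(\Lambda^{-m}).$$

Put
$$\tau=m\sqrt{h/n},\qquad Z=k^{-1/2}\sum_j\big(\xi(\theta_j)-\nu\xi(\theta_j)\big),\qquad v_0=(\Lambda/\nu\Lambda)^{-m}.$$
By (16), $v_0$ is a function of $Z$ with
$$v_0(0)=1,\qquad-\tau\le(\log v_0)'\le-\tau/2.\tag{17}$$
Hoeffding's lemma gives $\nu e^{2|Z|}\le C$, so $\nu|v_0-1|\le C\tau$ for $\tau\le1$. Since $v=v_0/\nu v_0$, there is a universal $\tau_0\in(0,1]$ such that, for $\tau\le\tau_0$,
$$\tfrac12\le\nu v_0\le2,\qquad\nu|v-1|\le\tfrac14.\tag{18}$$

In each construction we prove the following, uniformly over $m\ge1$ with $\tau\le\tau_0$.

> **Claim.** With probability at least $1/2$, a sample $Y$ of size $n+m$ satisfies $\mathrm{dist}_{TV}(\Pi_Y,\mathcal K)\ge c\tau$.

The Claim, (15) and monotonicity in $m$ give the lower bound in (5). In $F_n$, the posterior given $(N,y)$ is again $\Pi_y$. Moreover, $N-n\in[\sqrt n,2\sqrt n]$ with probability bounded below. So the Claim also gives $\delta(E_n,F_n)\gtrsim\sqrt h$, which completes Theorem 3.

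### 5.2 Proof of the Claim in case (a)

**Construction.** Let $L=\lceil\gamma\log n\rceil$, where $\gamma>0$ is chosen below. Let $\varphi$ be a smooth probability density with compact support in $(0,1)^d$, and let $\kappa=\lceil\alpha\rceil+1$. For $z\in[0,1]$ and small $w>0$, define the density
$$g_z(x)=\varphi(x)\,(|x_1-z|-w)_+^\kappa/I_z .$$
Uniformly in $z$ and in small $w$, the normalizers $I_z$ lie in an interval $[c_0,1]$ with $c_0>0$. The Hölder norms of $g_z$ are uniformly bounded, and their first marginal densities are bounded by some $C_0\ge1$.

Fix $B$ with $e^{B/2}>(4C_0)^2$, and put
$$\eta=e^{-BL}/(2L),\qquad w=\eta/4,\qquad\Gamma=w\mathbb Z\cap[0,1].$$
Partition $Q_0$ into $k\asymp(n/L)^{d/(\alpha+d)}$ equal cubic cells. Let $g_{j,z}$ be $g_z$ rescaled to a probability density on cell $j$. For $\theta_j=(\sigma_j,z_j)\in\{0,1\}\times\Gamma$, set
$$\lambda_\theta=f_0+\frac Ln\sum_j\Big(1+\frac{\sigma_j}{\sqrt L}\Big)g_{j,z_j},\qquad\mu(\theta)=\prod_j\Big(1+\frac{\sigma_j}{\sqrt L}\Big)^{-L}.$$
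The Hölder norm of $\lambda_\theta-f_0$ is at most $C(L/n)k^{1+\alpha/d}$. So $f_\theta\in\mathcal C^\alpha(M)$ if the constant in the choice of $k$ is small. Condition (16) holds with $h=kL/n\asymp h_n$ and $\xi(\theta_j)=\sigma_j$.

Let $N_j(y)$ be the number of points of $y$ in cell $j$. Under $\nu_y$ all $2k$ variables $\sigma_j,z_j$ are independent, and
$$\frac{\nu_y(\sigma_j=1)}{\nu_y(\sigma_j=0)}=(1+L^{-1/2})^{N_j(y)-L}.\tag{19}$$

**Good cells.** Let $t_1,t_2,\ldots\in[0,1]$ be the rescaled first coordinates of the points of $y$ in cell $j$. Call the cell *good* if
$$|N_j(y)-L|\le5\sqrt L\qquad\text{and}\qquad\min_i\prod_{l\ne i}|t_i-t_l|\ge e^{-BL}.$$
Both $m/n$ and $\Lambda-1$ are polynomially small in $n$. So, given $\theta$, the count $N_j(Y)$ is binomial with mean $L+\sigma_j\sqrt L+o(1)$. By Chebyshev's inequality, the first condition fails with probability at most $2/9$.

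Given $\theta$ and a count at most $2L$, the $t_i$ are i.i.d. with density at most $C_0$. Hence $\mathbb E\prod_{l\ne i}|t_i-t_l|^{-1/2}\le(4C_0)^{2L}$. The second condition then fails with probability at most $2L(4C_0)^{2L}e^{-BL/2}=o(1)$.

By Markov's inequality, at least $k/2$ cells are good with probability at least $1/2$. Fix such a sample $y$. Write $Z=Z_1+Z_2$, where $Z_1$ is the sum over good cells. Define
$$u(\theta)=\phi(Z_1)\,\mathbf 1\{f_\theta(y_i)>0\text{ for all }i\},\qquad\phi(t)=\frac1{1+e^t}.$$
The indicator equals one $\nu$-almost surely. As $0\le u\le1$, the Claim follows from the next two steps.

**Step 1: $\Pi_yu\ge\nu u+c\tau$.** Let $Z_1'$ be an independent copy of $Z_1$ under $\nu$. Then
$$\Pi_yu-\nu u=\tfrac12\mathbb E\big[\big(v(Z_1+Z_2)-v(Z_1'+Z_2)\big)\big(\phi(Z_1)-\phi(Z_1')\big)\big].$$
The integrand is nonnegative, since $v$ and $\phi$ are decreasing. By (17) and (18), it is at least $c\tau$ on the event $\{Z_1\le-1,\ Z_1'\ge1,\ |Z_2|\le1\}$.

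By (19), $\operatorname{Var}Z_1$ is bounded below, and $\operatorname{Var}Z_2\le1/4$. The Berry–Esseen theorem and Chebyshev's inequality show that this event has probability bounded below.

**Step 2: $\Pi_xu\le\nu u$ for every sample $x$ of size $n$.** Let $\mathcal R$ be the set of good cells with $N_j(x)<N_j(y)$. For every other good cell, (19) shows that $\sigma_j$ is stochastically larger under $\Pi_x$ than under $\nu$. The function $\phi$ is decreasing and $\log\phi$ is $1$-Lipschitz. Coupling the coordinates therefore gives
$$\Pi_x\phi(Z_1)\le e^{|\mathcal R|/\sqrt k}\,\nu u.\tag{20}$$

Fix $j\in\mathcal R$. Let $s_1,\dots,s_b$ be the rescaled first coordinates of the points of $x$ in this cell, so $b<N_j(y)\le2L$. Lagrange interpolation of the monic polynomial $P(t)=\prod_l(t-s_l)$ gives
$$1=\sum_{i=1}^{b+1}\frac{P(t_i)}{\prod_{l\le b+1,\;l\ne i}(t_i-t_l)} .$$
Each denominator has absolute value at least $e^{-BL}$, because the cell is good and all distances are at most $1$. Hence some $i$ satisfies $\prod_l|t_i-s_l|\ge\eta$. In particular, $|t_i-s_l|\ge\eta=4w$ for every $l$.

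Choose $z\in\Gamma$ with $|z-t_i|\le w$. Then $|s_l-z|-w\ge|s_l-t_i|/2$ for every $l$. Consequently
$$\Pi_x(z_j=z)=\frac{I_z^{-b}\prod_l(|s_l-z|-w)_+^\kappa}{\sum_{z'\in\Gamma}I_{z'}^{-b}\prod_l(|s_l-z'|-w)_+^\kappa}\ge\frac{(4^{-L}\eta)^\kappa c_0^{2L}}{|\Gamma|}\ge e^{-B'L},$$
where $B'$ does not depend on $\gamma$. Choose $\gamma$ with $B'\gamma<d/(2\alpha+2d)$. Then this probability is at least $k^{-1/2}$ for large $n$.

If $z_j=z$, then $f_\theta$ vanishes at a point of $y$, so $u(\theta)=0$. By independence and (20),
$$\Pi_xu\le(1-k^{-1/2})^{|\mathcal R|}\,e^{|\mathcal R|/\sqrt k}\,\nu u\le\nu u .$$
This proves the Claim in case (a). ∎

### 5.3 Proof of the Claim in case (b)

**Construction.** Partition $[0,1]^d$ into $k\asymp n^{d/(2\alpha+d)}$ equal cubic cells. Let $\varphi\ne0$ be smooth, compactly supported in $(0,1)^d$, bounded by $1$ in absolute value, and odd under $x_1\mapsto1-x_1$. Let $\varphi_j$ be its copy on cell $j$, with the same height.

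With $\varepsilon=\sqrt{k/n}$ and $\theta\in\{-1,0,1\}^k$, set
$$\lambda_\theta=\exp\Big(\varepsilon\sum_j\theta_j\varphi_j\Big),\qquad\mu\equiv1 .$$
Then
$$\Lambda_\theta=1+\frac bn\sum_j\theta_j^2,\qquad b=\varepsilon^{-2}\int(\cosh(\varepsilon\varphi)-1)\in[c,1].$$
So (16) holds with $h=k/n\asymp h_n$ and $\xi(\theta_j)=b\theta_j^2$. The Hölder norm of $\lambda_\theta-1$ is at most $C\varepsilon k^{\alpha/d}$, and $f_\theta\to1$ uniformly. Hence $f_\theta\in\mathcal F$ if the constant in the choice of $k$ is small.

We have $\nu_y(\theta)\propto\exp(\sum_j\theta_jT_j(y))$, where $T_j(y)=\varepsilon\sum_i\varphi_j(y_i)$. Since $m\le n$, the mean and variance of $T_j(Y)$ given $\theta$ are both $O(n\varepsilon^2/k)=O(1)$. So, with probability at least $1/2$, at least $k/2$ indices satisfy $|T_j(Y)|\le C$.

Fix such a sample $y$ and call these indices good. At a good index, $\nu$ gives each of the three values probability at least some $c_1>0$.

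**Convexity.** Let
$$D_jG=G|_{\theta_j=1}+G|_{\theta_j=-1}-2G|_{\theta_j=0}.$$
The density of $\nu_x$ relative to $\nu$ is the exponential of an affine function of $\theta$. Hence every element $w\nu$ of $\mathcal K$ satisfies $D_jw\ge0$ for all $j$. By (17), the function $G=w-v$ therefore satisfies
$$D_jG\ge2\big(1-e^{-b\tau/(2\sqrt k)}\big)\,v|_{\theta_j=0}\ge c\tau k^{-1/2}\,v|_{\theta_j=0}.$$
Note also that $v|_{\theta_j=0}\ge v$.

**A martingale bound.** Let $G_j$ and $V_j$ be the conditional expectations of $G$ and $v$ under $\nu$, given $\theta_1,\dots,\theta_j$. Since $\nu$ is a product measure, the last display gives
$$D_j(G_j-G_{j-1})\ge c\tau k^{-1/2}V_{j-1}.$$
So there is a value $\theta_j^*\in\{-1,0,1\}$, depending only on $\theta_1,\dots,\theta_{j-1}$, such that
$$|G_j-G_{j-1}|\ge\tfrac c4\tau k^{-1/2}V_{j-1}\qquad\text{when }\theta_j=\theta_j^*.$$

At each good index, the event $\theta_j=\theta_j^*$ has conditional probability at least $c_1$. By Chebyshev's inequality for martingales, it occurs for at least $c_1k/4$ indices with probability $1-O(1/k)$. By Doob's inequality and (18), $\min_jV_j\ge1/2$ with probability at least $1/2$. Thus the square function
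$$\mathcal S=\Big(\sum_j(G_j-G_{j-1})^2\Big)^{1/2}$$
is at least $c'\tau$ with probability at least $1/4$.

Burkholder's weak-type inequality [5] states that $t\,\nu(\mathcal S\ge t)\le C\,\nu|G|$ for all $t>0$, with $C$ universal. Therefore
$$\|w\nu-\Pi_y\|_{TV}=\tfrac12\,\nu|G|\gtrsim\tau$$
for every $w\nu\in\mathcal K$. This proves the Claim in case (b), and with it Theorem 3. ∎
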